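\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lo}{\mathfrak{l}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ro}{\mathfrak{r}}
\newcommand{\rb}{\bar{\mathfrak{r}}}
\newcommand{\qo}{\mathfrak{q}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dt}{\widetilde{\mathcal{D}}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\Ko}{\mathcal{K}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\Hc}{\mathcal{H}}
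\newcommand{\MM}{\mathbb{M}}
\newcommand{\Jo}{\mathfrak{J}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\MOD}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\title{Singular localization with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when Beilinson--Bernstein localization holds on $G/P$ for differential operators with coefficients in any algebra $A$ carrying a Hamiltonian action of the Levi factor. It holds if and only if the parabolic Shapovalov form is invertible over $A$ and the product of the shifted coroots of the nilradical generates $A$ as a two-sided ideal. This contains the singular localization theorem of Backelin and Kremnizer and its converse. It also gives equivalences at central characters that are more singular than $P$.

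\medskip
\noindent\textbf{Keywords.} Beilinson--Bernstein localization, Dixmier algebra, Shapovalov form, translation functor
\end{abstract}

\section{Introduction}

\subsection{}
Let $G$ be a complex semi-simple group and let $P=LR$ be a parabolic subgroup with Levi factor $L$ and unipotent radical $R$. Let $\g,\p,\lo,\ro$ be their Lie algebras and put $\Po:=G/P$. Beilinson and Bernstein, \cite{BB81}, identified $\g$-modules with a regular central character with twisted $\D$-modules on the full flag variety. Backelin and Kremnizer, \cite{BK}, treated singular central characters by moving to $\Po$, as \cite{BMR} had done in positive characteristic. They use a sheaf $\Dt$ which is locally $\D_\Po\otimes\U(\lo)$, and its central reductions $\D^\lambda_\Po$. By their Theorem 5.1, the global section functor on $\D_\Po^\lambda$-modules is an equivalence if $\lambda$ is dominant and all its singular roots are roots of $\lo$.

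In this construction the central reduction of $\U(\lo)$ can be replaced by any algebra $A$ with an $L$-action and a quantum moment map $\U(\lo)\to A$. One gets a sheaf of algebras $\D_A$ on $\Po$. Its global sections $\U_A$ form the algebra parabolically induced from $A$, which was introduced for Dixmier algebras by Vogan, \cite{Vo}; see also \cite{LMM}. If $A$ has a central character as above, then localization holds for $\D_A$ by restriction of scalars. We shall see that this hypothesis is not necessary.

Our main result, Theorem \ref{main}, gives the exact condition. Let $S_n$ be the matrix, with entries in $\U(\lo)$, of the Shapovalov pairing in degree $n$ between the enveloping algebras of $\ro$ and of the opposite nilradical. Let $\delta$ be the central element of $\U(\lo)$ whose value at the highest weight $\lambda$ is $\prod_\alpha\langle\lambda+\rho,\alpha^\vee\rangle$, where $\alpha$ runs over the roots of $\ro$. \emph{Then $\Gamma:\MOD(\D_A)\to\MOD(\U_A)$ is an equivalence if and only if}
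\[
\textit{every $S_n$ is invertible over $A$}\qquad\textit{and}\qquad A\delta A=A .
\]
The first condition alone is equivalent to the exactness of $\Gamma$. Nothing is assumed about $A$. It need not be noetherian, and the center $\Z(\lo)$ of $\U(\lo)$ need not act locally finitely or be central in $A$.

\subsection{}
If $\Z(\lo)$ is central in $A$, the criterion reduces to a condition on roots, Corollary \ref{central}. This recovers Theorem 5.1 of \cite{BK}, and shows that its range of central characters cannot be enlarged by passing to a non-zero quotient of $\D^\lambda_\Po$.

In general $\delta$ can be nilpotent and still generate $A$ as a two-sided ideal. Localization can then hold although every central character of $A$ has a singular root outside $\lo$. In Section \ref{translation} we compose $\Gamma$ with a translation out of a wall of $\lo$. At a dominant weight, the composite is an equivalence exactly when a certain Euler class in a coinvariant algebra is non-zero, Theorem \ref{euler}.

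We also prove that $A\delta A=A$ alone implies a derived equivalence, and that the converse holds for all quotients of $\U(\lo)$, Theorem \ref{derived}.

\subsection{}
The most delicate point is the necessity of $A\delta A=A$. It rests on an identity in Harish-Chandra bimodules that exchanges the left and right actions of $\delta$, Lemma \ref{reciprocity}. We check this identity on finite dimensional modules, where it is Weyl's dimension formula, and reach the singular parameters by a deformation.

Several other ingredients have precedents. The Calabi--Yau duality behind Proposition \ref{kills} is used in \cite{BMR} and, over the whole center with $P$ a Borel subgroup, by Ben-Zvi and Nadler, \cite{BN}. The operators in Lemma \ref{reciprocity} are polynomial forms of the relative extremal projector of \cite{CS}; for a Borel subgroup, compare Kashiwara's $b$-function, \cite{Ka}. Extremal projectors are related to the inverse Shapovalov form, through the dynamical twist, in \cite{Kh,Ha}, and they give projectivity of the universal Verma module at generic weights in \cite{KS}. The determinant argument of Section \ref{characters} is Jantzen's, \cite{Ja77}. For twisted differential operators on $\Po$ at regular parameters, see \cite{Ki}.

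\subsection{}
One question is left open. We do not give a necessary and sufficient condition for the derived equivalence when $\Gamma$ is not exact and $A$ is not a quotient of $\U(\lo)$.

\section{Preliminaries}
This section sets up notation and recalls some standard facts.

\subsection{Root data}
The ground field is $\C$ and $G$ is simply connected. All representations of algebraic groups are rational. The letters $V$ and $F$ denote finite dimensional representations of $G$ and $L$, respectively.

Fix a Cartan subalgebra $\h\subset\lo$ and positive roots containing the set $\Phi_\ro$ of roots of $\ro$. Let $W\supset W_P$ be the Weyl groups of $\g$ and $\lo$, let $\rho$ be half the sum of the positive roots, and put $w\bullet\lambda:=w(\lambda+\rho)-\rho$. Let $\rb$ be the opposite nilradical, $\bar\p:=\lo\oplus\rb$ and $d:=\dim\ro$. The weight $\omega:=\sum_{\alpha\in\Phi_\ro}\alpha$ is a character of $P$, and $(\omega,\alpha)>0$ for $\alpha\in\Phi_\ro$. Let $h_0$ be the central element of $\lo$ on which the simple roots in $\Phi_\ro$ take the value $1$. It defines gradings $\U(\ro)=\oplus_{n\ge0}\U(\ro)_n$ and $\U(\rb)=\oplus_{n\ge 0}\U(\rb)_{-n}$.

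Put $\U:=\U(\g)$ and let $\Z$ be its center. For $z\in\Z(\lo)$ let $z(\lambda)$ be the scalar by which $z$ acts on the Verma module $M_\lambda$ of $\lo$ with highest weight $\lambda$, and similarly for $\g$. Then $\Z\subset\Z(\lo)$ are the polynomials on $\h^*$ invariant under the $\bullet$-actions of $W$ and $W_P$. Define $\delta_m\in\Z(\lo)$ by
\[
\delta_m(\lambda):=\prod_{\alpha\in\Phi_\ro}\bigl(\langle\lambda+\rho,\alpha^\vee\rangle+m\bigr),\qquad \delta:=\delta_0 .
\]
We call $\lambda$ \emph{dominant} (resp.\ \emph{$\lo$-dominant}) if $\langle\lambda+\rho,\alpha^\vee\rangle\notin\mathbb Z_{<0}$ for all positive roots $\alpha$ of $\g$ (resp.\ of $\lo$).

Let $\Lambda_+$ be the set of highest weights of irreducible $G$-modules. For $\lambda\in\Lambda_+$ let $V_\lambda$ be the corresponding module and $E_\lambda:=V_\lambda^R$. Let $i_\lambda:E_\lambda\to V_\lambda$ and $p_\lambda:V_\lambda\to E_\lambda$ be the $L$-linear inclusion and projection. Weyl's formula gives
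\begin{equation}\label{weyl}
\dim V_\lambda/\dim E_\lambda=\delta(\lambda)/\delta(0).
\end{equation}

\subsection{Harish-Chandra bimodules}\label{bimodules}
Let $\HC$ be the category of $L$-equivariant $\U(\lo)$-bimodules on which $x\in\lo$ acts through $L$ by $m\mapsto xm-mx$. We impose no finiteness condition. An equivariant left or right $\U(\lo)$-module is an object of $\HC$ in a unique way. Both $F\otimes\U(\lo)$ and $\U(\lo)\otimes F$ represent $\Hom_L(F,\ )$, so they are isomorphic. Hence, by \cite{Ko}, the algebra
\[
\End_{\HC}(F\otimes\U(\lo))=(\End F\otimes\U(\lo))^L
\]
is a finite module over $\Z(\lo)$ acting from either side.

\subsection{Traces}\label{traces}
Let $\bar{\mathfrak n}\subset\lo$ be spanned by the negative root vectors. Put $\pi(\nu):=\prod\langle\nu+\rho,\alpha^\vee\rangle$, the product over the positive roots of $\lo$. An element $\psi\in(\End F\otimes\U(\lo))^L$ has a partial trace $\tr_F\psi\in\Z(\lo)$. It also acts on $(F\otimes M_\nu)/\bar{\mathfrak n}(F\otimes M_\nu)\cong F$. Its trace $\psi_\kappa(\nu)$ on the weight space $F_\kappa$ is a polynomial in $\nu$. For $z\in\Z(\lo)$, acting diagonally, we have (compare \cite{Be})
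\begin{equation}\label{trace}
\pi(\nu)\,(\tr_F z\psi)(\nu)=\sum_\kappa\pi(\nu+\kappa)\,z(\nu+\kappa)\,\psi_\kappa(\nu).
\end{equation}
Indeed, for $\nu\in\Lambda_+$ far from the walls both sides are $\pi(0)$ times the trace of $z\psi$ on $F\otimes E_\nu$. This includes the case $\lo=\g$.

Let $W''\subset W'$ be stabilizers in $W$ of points of $\h^*$. Let $\gamma$ be the product of the positive coroots whose reflections lie in $W'\setminus W''$. Then $S(\h)^{W''}$ is free over $S(\h)^{W'}$, and
\begin{equation}\label{frob}
\partial f:=\sum_{w\in W'/W''}w(f/\gamma)
\end{equation}
defines a perfect pairing $\partial(ff')$ with values in $S(\h)^{W'}$, \cite{De}. Dual bases satisfy $\sum x_jy_j=\gamma$, because the same sum for the trace form of the fraction fields is $1$.

\section{Differential operators with coefficients}
We define the sheaves $\D_A$ and express the cohomology of their modules as cohomology of $P$.

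\subsection{Definition}
\begin{defin}
A \emph{coefficient algebra} is an associative unital algebra $A$, with an action of $L$ by automorphisms and an equivariant homomorphism $\phi:\U(\lo)\to A$, such that $x\in\lo$ acts by $[\phi(x),\ ]$.
\end{defin}

We extend $\phi$ to $\p$ by zero on $\ro$, let $P$ act on $A$ through $L$, and often omit $\phi$. Embed $\g$ in $\D_G$ as left invariant vector fields and let $P$ act on $G$ by right translations. Map $\p$ to $\D_G\otimes A^{op}$ by $x\mapsto x\otimes1-1\otimes\phi(x)$. With $\varpi:G\to\Po$ the projection, put
\[
\D_A:=\varpi_*\bigl(\D_G\otimes A^{op}/(\D_G\otimes A^{op})\p\bigr)^P,\qquad \U_A:=\Gamma(\D_A).
\]
A local section of $\varpi$ identifies $\D_A$ with $\D_\Po\otimes A^{op}$. The opposite algebra is used to match the parameters of \cite[\S4]{BK}: we have $\D_{\U(\lo)}=\Dt$, and the reduction of $\U(\lo)$ at $\lambda$ gives $\D^\lambda_\Po$.

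Let $\MOD(\D_A)$ be the category of quasi-coherent left $\D_A$-modules. The functor $\Gamma=\Hom(\D_A,\ )$ commutes with direct sums. So it is an equivalence onto $\MOD(\U_A)$ iff it is exact and kills no non-zero module. Its derived functors are sheaf cohomology, since $\D_A$ is locally free over $\Oo_\Po$.

\subsection{Equivariant description}
Let $\Hc(A)$ be the category of $P$-equivariant $\U$-$A$-bimodules on which $x\in\p$ acts through $P$ by $m\mapsto xm-m\phi(x)$. It is stable under $N\mapsto V\otimes N$. For an $L$-equivariant right $A$-module $X$ it contains
\[
\Delta(X):=\U\otimes_{\U(\p)}X=\U(\rb)\otimes X .
\]
Recall that $H^i(P,N)=H^i(\ro,N)^L$.

\begin{lem}\label{dictionary}
$i)$ The cohomological dimension of $\Gamma$ on $\MOD(\D_A)$ equals that of $(\ )^P$ on $\Hc(A)$, that is, the largest $i$ with $H^i(P,\ )\neq0$ on $\Hc(A)$.

$ii)$ Each non-zero $N\in\Hc(A)$ defines a non-zero $\D_A$-module whose $i$-th cohomology is $\oplus_{\lambda\in\Lambda_+}V_\lambda^*\otimes H^i(P,V_\lambda\otimes N)$.
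\end{lem}
\begin{proof}
By descent along $\varpi$ (see \cite{BB93} and \cite[\S4.3]{BK}), a $\D_A$-module $\Mo$ is the same as a $P$-equivariant $\D(G)$-$A$-bimodule $M$ which lies in $\Hc(A)$. As $G$ is affine, $H^i(\Po,\Mo)=H^i(P,M)$. For $N\in\Hc(A)$ we may take $M=\D(G)\otimes_\U N=\Oo(G)\otimes N$. The Peter--Weyl theorem gives $ii)$, and $i)$ follows.
\end{proof}

\section{The Shapovalov form}
Here we decide when $\Gamma$ is exact.

\subsection{Shapovalov matrices}
Let $\sigma:\U\to\U(\lo)$ be the projection along $\ro\U+\U\rb$, followed by the automorphism given by $x\mapsto x+\omega(x)$, $x\in\lo$. Fix an isomorphism of $L$-modules $\U(\ro)_n^*\cong\U(\rb)_{-n}$ and dual bases $u_j\in\U(\ro)_n$, $\bar u_i\in\U(\rb)_{-n}$. Put
\[
S_n:=\bigl(\sigma(\bar u_iu_j)\bigr)_{i,j}.
\]
For $\mathfrak{sl}_2$ and a Borel subgroup, $S_n$ is a non-zero multiple of $\delta_1\cdots\delta_n$. Multiplication of row vectors by $S_n$ is an endomorphism $s_n$ of the equivariant left $A$-module $A\otimes\U(\rb)_{-n}$.

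\begin{lem}\label{onto}
$i)$ If $s_n$ is surjective, then $S_n$ is invertible over $A$.

$ii)$ If $\dim\phi(\Z(\lo))<\infty$, then the matrix $\phi(S_n)$ is algebraic over $\C$.
\end{lem}
\begin{proof}
By Section \ref{bimodules}, $S_n$ is integral over both copies of $\Z(\lo)$. This gives $ii)$.

For $i)$ we use the right action of $\Z(\lo)$, which commutes with all equivariant $A$-linear maps. As $L$ is reductive, $s_n$ has an equivariant $A$-linear section. Suppose that its kernel is non-zero and let $\qo\subset\Z(\lo)$ be an associated prime of the kernel. Apply the additive functor $\Hom_{\Z(\lo)}(\Z(\lo)/\qo,\ )_\qo$. We get a surjective endomorphism of a vector space over the residue field of $\qo$ which has a non-zero kernel and satisfies a non-zero polynomial. This is impossible.
\end{proof}

\subsection{Exactness}
Let $x\in\p$ act on $A$ by right multiplication by $\phi(x)+\omega(x)$, and put
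\[
\MM:=A\otimes_{\U(\p)}\U=A\otimes\U(\rb).
\]
This is an $A$-$\U$-bimodule. The actions of $P$ on $A$ and $\U$ induce an action on $\MM$, with differential $m\mapsto(\phi(x)+\omega(x))m-mx$.

\begin{lem}\label{swap}
$H^i(P,\Delta(F\otimes A))\cong H^i(P,F\otimes\MM)$ for all $i$ and $F$.
\end{lem}
\begin{proof}
For any $P$-module $K$, Shapiro's lemma and Poincar\'e duality for $\ro$ (see \cite{KV}) give
\[
H_{d-i}\bigl(\g,\lo;\U\otimes_{\U(\p)}(K\otimes\C_{-\omega})\bigr)\cong H_{d-i}(\ro,K\otimes\C_{-\omega})^L\cong H^i(P,K).
\]
Consider the $\U$-bimodule
\[
Y:=\Delta(F\otimes A)\otimes_A\MM=\U(\rb)\otimes F\otimes A\otimes\U(\rb)
\]
as a $\g$-module under the commutator action. The subspaces $\Delta(F\otimes A)\otimes1$ and $1\otimes F\otimes\MM$ are $\p$-stable. They are isomorphic to $K\otimes\C_{-\omega}$ for $K=\Delta(F\otimes A)$ and $K=F\otimes\MM$, respectively. In both cases the induced map $\U\otimes_{\U(\p)}(K\otimes\C_{-\omega})\to Y$ is bijective, as one sees from the PBW filtration on the remaining factor $\U(\rb)$. So both groups are isomorphic to $H_{d-i}(\g,\lo;Y)$.
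\end{proof}

\begin{proposition}\label{exact}
Let $A\neq0$. The cohomological dimension of $\Gamma$ on $\MOD(\D_A)$ is the largest $i$ with $H^i(\ro,\MM)\ne0$. It is zero iff every $S_n$ is invertible over $A$.
\end{proposition}
\begin{proof}
Let $j\le d$ be the cohomological dimension. On $\Hc(A)$ the functor $H^j(P,\ )$ is non-zero and right exact, and it commutes with filtered colimits. Every non-zero $N$ has $N^R\ne0$, and so receives a non-zero map from some $\Delta(F\otimes A)$. If $H^j(P,\ )$ vanished on all of these, then a maximal subobject of $N$ on which it vanishes would be $N$ itself. Hence it is non-zero on some $\Delta(F\otimes A)$. The first assertion now follows from Lemma \ref{swap}.

As $R$ is unipotent, $j=0$ iff $\MM$ is an injective $R$-module. Define
\[
s:\MM\to\oplus_n\Hom(\U(\ro)_n,A)\cong A\otimes\Oo(R)
\]
by letting $s(m)(u)$ be the component of $mu$ in $A\otimes1$. This map is $R$-linear and equals $s_n$ in degree $n$. Its target is injective, and $s$ maps $A\otimes1$ bijectively onto the socle of the target. So if all $S_n$ are invertible, then $\MM$ is injective.

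Conversely, if $\MM$ is injective, it contains an injective hull of $A\otimes1$. The map $s$ embeds this hull as an injective submodule of the target containing the socle. Thus $s$ is surjective and Lemma \ref{onto} applies.
\end{proof}

\section{The element $\delta$}
We prove two statements about $\U(\lo)$ that involve no coefficient algebra. The first gives the sufficiency of $A\delta A=A$ and the second its necessity.

\subsection{Complexes without cohomology}
Let $\U^0:=\Oo_\Po\otimes\U$ be the smash product and let $\ro^0\subset\Oo_\Po\otimes\g$ be the bundle of nilradicals. Then $\Dt=\U^0/\ro^0\U^0$ and, by \cite[Theorem 4.10]{BK},
\[
R\Gamma(\Dt)=\U\otimes_\Z\Z(\lo).
\]
The algebra $\Z(\lo)$ is central in $\Dt$. In the equivariant description it acts from the right.

\begin{proposition}\label{kills}
Let $\Mo$ be a complex of $\Dt$-modules with $R\Gamma(\Mo)=0$. Then $\delta$ annihilates the cohomology sheaves of $\Mo$.
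\end{proposition}
\begin{proof}
Morphisms are taken in derived categories. Fix a very ample line bundle $\Oo(1)$ and put $\Ko_n:=\Dt\otimes_\Oo\Oo(-n)$, $n\geq0$. Write $\Loc:=\Dt\otimes^L_\U(\ )$. We show that $\delta:\Ko_n\to\Ko_n$ factors through $\Loc R\Gamma(\Ko_n)$.

Let $\Omega\cong\Lambda^d\ro^0$ be the canonical bundle. With the diagonal action of $\g$, the sheaf $\Omega\otimes\U$ is a $\U^0$-module and $R\Gamma(\Omega\otimes\U)=\U[-d]$. The resulting map
\[
\Hom_{\U^0}(\Ko,\Omega\otimes\U[d+i])\to\Hom_\U(R\Gamma(\Ko),\U[i])
\]
is bijective for $\Ko=\U^0\otimes_\Oo\mathcal E$ with $\mathcal E$ a vector bundle. This is Serre duality, since then $R\Gamma(\Ko)=\U\otimes R\Gamma(\mathcal E)$. The Koszul resolution $\U^0\otimes_\Oo\Lambda^\bullet\ro^0(-n)$ shows that the map is bijective for $\Ko=\Ko_n$, and that $R\Gamma(\Ko_n)$ is a perfect complex over $\U$.

Restriction from $\Dt$ to $\U^0$ has as right adjoint the functor of $\ro^0$-invariants. Its derived functors are $H^i(\ro^0,\ )$, because $\U^0$ is locally free over the enveloping algebra of $\ro^0$. The module $\Omega\otimes\U$ is also locally free over this algebra. So its only cohomology is
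\[
H^d(\ro^0,\Omega\otimes\U)=(\Lambda^d\ro^0)^*\otimes_\Oo\Omega\otimes_\Oo\U^0/\ro^0\U^0\cong\Dt .
\]
We obtain $\Hom_{\Dt}(\Ko_n,\Dt[i])\cong\Hom_\U(R\Gamma(\Ko_n),\U[i])$. This isomorphism is $f\mapsto\tau\circ R\Gamma(f)$, where $\tau:\Gamma(\Dt)\to\U$ is induced by the counit $\Dt\to\Omega\otimes\U[d]$. All steps respect right multiplication by $\U$, so $\tau$ is a bimodule map. By devissage, $\tau$ gives natural isomorphisms
\[
\Hom_{\Dt}(\Ko_n,\Loc K)\cong\Hom_\U(R\Gamma(\Ko_n),K)
\]
for perfect complexes $K$. The identity of $K=R\Gamma(\Ko_n)$ and the usual counit now give
\[
c_n:\Ko_n\to\Loc R\Gamma(\Ko_n)\to\Ko_n .
\]
By naturality $fc_n=c_0f$ for all $f:\Ko_n\to\Ko_0$.

Being a bimodule map, $\tau$ comes from a $\Z$-linear form $\Z(\lo)\to\Z$. The duality for $n=0$ says that this form defines a perfect pairing. The units of $\Z(\lo)$ are scalars, so after rescaling it is the form \eqref{frob} for $W_P\subset W$, shifted by $\rho$. Then $c_0$ is multiplication by $\sum x_jy_j=\delta$. A non-zero section of $\Oo(n)$ embeds $\Ko_n$ in $\Ko_0$. Hence $c_n=\delta$ for all $n$.

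If $R\Gamma(\Mo)=0$, then $\Hom(\Loc K,\Mo[i])=0$ for all $K$. So $\delta$ kills $\Hom(\Ko_n,\Mo[i])=H^i(\Po,\Mo(n))$. Take the colimit over $n$ along a section of $\Oo(1)$. We find that $\delta$ kills the cohomology of $\Mo$ on the affine open set where the section is non-zero, and these sets cover $\Po$.
\end{proof}

\subsection{A reciprocity law}
Fix $V$ and an integer $n_0\ge0$. For $X\in\HC$ put
\[
\mathsf C(X):=\bigoplus_{n\le n_0}(V\otimes\U(\rb)_{-n}\otimes X)^L\subset V\otimes\Delta(X),\qquad\mathsf C_0(X):=(V\otimes X)^L .
\]
The algebra $\Z(\lo)$ acts on $\mathsf C_0(X)$ from both sides, through the factor $X$. For $v\in\mathsf C(X)$ let $v_0\in\mathsf C_0(X)$ be its component with $n=0$. Since $V\otimes\Delta(X)$ is free over $\U(\rb)$ on $V\otimes X$, there is also a unique $\bar v\in\mathsf C_0(X)$ with $v-\bar v\in\rb(V\otimes\Delta(X))$.

Let $C\in\Z$ be the Casimir element with $C(\lambda)=(\lambda+\rho,\lambda+\rho)$. Let $n_V$ be the difference between the extreme eigenvalues of $h_0$ on $V$. Let $\Xi$ be the set of weights of the spaces $\U(\ro)_n$ with $1\le n\le n_0+n_V$. It is $W_P$-stable, so we can define $q_j,b\in\Z(\lo)$ by
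\[
\sum_jq_j(\lambda)\zeta^j=\prod_{\xi\in\Xi}\bigl(\zeta-C(\lambda+\xi)\bigr),\qquad b(\lambda)=\prod_{\xi\in\Xi}\bigl(C(\lambda)-C(\lambda+\xi)\bigr).
\]
Define $Q:\mathsf C(X)\to\mathsf C_0(X)$ and $Q':\mathsf C_0(X)\to\mathsf C_0(X)$ by
\[
Q(v):=\sum_j(C^jv)_0\,q_j,\qquad Q'(y):=\sum_jq_j\,(yC^j)_0 .
\]
In the second formula $yC^j$ is computed in $V\otimes(X\otimes_{\U(\bar\p)}\U)=V\otimes X\otimes\U(\ro)$. Here $\g$ acts diagonally from the right, with $x\in\g$ acting on $V$ by $-x$, and $(\ )_0$ is again the component in $V\otimes X$.

\begin{lem}\label{reciprocity}
$(\delta b)\,Q(v)=Q'(\bar v)\,(\delta b)$ for all $X\in\HC$ and $v\in\mathsf C(X)$.
\end{lem}
\begin{proof}
Both sides are natural in $X$, and $\mathsf C$ is represented by some $F\otimes\U(\lo)$. This bimodule embeds in the product of the $F\otimes\End E_\lambda$, where $\lambda\in\Lambda_+$ is far from the walls. So we may assume that $X=\Hom(E_\lambda,E_\mu)$ with $\lambda,\mu\in\Lambda_+$, and that $v\neq0$.

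Put $y:=\bar v\in\Hom_L(E_\lambda,V\otimes E_\mu)$. Let $f\in\Hom_G(V_\lambda,V\otimes V_\mu)$ be the $G$-invariant component of $(1\otimes i_\mu)\,y\,p_\lambda$, and put $\hat y:=(1\otimes p_\mu)fi_\lambda$. It is enough to prove
\begin{equation}\label{twosides}
Q(v)=\frac{b(\lambda)\delta(\lambda)}{\delta(0)}\,\hat y,\qquad Q'(y)=\frac{b(\mu)\delta(\mu)}{\delta(0)}\,\hat y .
\end{equation}

The surjection $\U\otimes_{\U(\p)}E_\mu\to V_\mu$ preserves degree zero components. So we can compute $Q(v)$ with $v$ regarded as an element of $\Hom_L(E_\lambda,V\otimes V_\mu)$. Suppose that a constituent $V_\kappa$ of $V\otimes V_\mu$ contains the $L$-type $E_\lambda$. Then $\kappa-\lambda$ is a weight of some $\U(\ro)_n$. Since $v\ne0$, comparing eigenvalues of $h_0$ gives $n\le n_0+n_V$. Hence
\[
\sum_jq_j(\lambda)C^jv=b(\lambda)\,\Pi v,
\]
where $\Pi$ is the projection to the $V_\lambda$-isotypic part. The $L$-type $E_\lambda$ does not occur in $\rb V_\lambda$. So $\Pi v=\Pi(1\otimes i_\mu)y=f'i_\lambda$ for a $G$-linear map $f'$. The other isotypic parts contribute nothing to $f$, and the invariant component of $i_\lambda p_\lambda$ is the scalar $\dim E_\lambda/\dim V_\lambda$. Thus $f=(\dim E_\lambda/\dim V_\lambda)f'$, and \eqref{weyl} gives the first formula in \eqref{twosides}.

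For the second, map $X\otimes_{\U(\bar\p)}\U$ to $\Hom(V_\lambda,E_\mu)$ by $x\otimes u\mapsto xp_\lambda u$. Then $y$ becomes an element of $\Hom_L(V^*\otimes V_\lambda,E_\mu)$, on which $C$ acts by precomposition. Taking the degree zero component is restriction to $V^*\otimes E_\lambda$. If $y\neq0$ and a constituent $V_\kappa$ of $V^*\otimes V_\lambda$ contains $E_\mu$, then $\kappa-\mu$ is a weight of some $\U(\ro)_n$ with $n\le n_V$. So $\sum q_j(\mu)yC^j$ is $b(\mu)$ times the composite of $y$ with the $V_\mu$-isotypic projection. As before, this composite is $(\dim V_\mu/\dim E_\mu)\,p_\mu f$, where $f$ is now read as a map $V^*\otimes V_\lambda\to V_\mu$.
\end{proof}

\begin{proposition}\label{top}
Let $X\in\HC$ have left central character $\mu$, where $\operatorname{Re}(\mu+\rho,\alpha)>0$ for all $\alpha\in\Phi_\ro$. Assume that $X\delta=0$ and $H^1(P,V\otimes\Delta(X))=0$. Then $v_0=0$ for all $v\in(V\otimes\Delta(X))^P$.
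\end{proposition}
\begin{proof}
The eigenspaces of $\operatorname{ad}h_0$ are direct summands of $X$, so we may assume that there is only one. Then we can choose $n_0$ with $\mathsf C(X)=(V\otimes\Delta(X))^L$.

A $P$-invariant vector $v$ is killed by $\ro$ and commutes with $\U(\lo)$. Hence $Cv=vC$, where on the right $C$ is regarded as an element of $\Z(\lo)$. So $Q(v)=v_0b$, and Lemma \ref{reciprocity} gives
\begin{equation}\label{cancel}
\bigl((\delta b)v_0-Q'(\bar v)\delta\bigr)\,b=0 .
\end{equation}
This holds for $P$-invariant vectors in $\mathsf C(X')$, for any $X'\in\HC$. We deform $X$ in order to cancel the last factor.

Let $X_j:=X\otimes\C[t]/(t^j)$, with the same $L$-action and with both actions of $\lo$ shifted by $t\omega$. Thus $z\in\Z(\lo)$ acts through $z_t\in\Z(\lo)[t]$, where $z_t(\lambda)=z(\lambda+t\omega)$. The kernel of $X_{j+1}\to X_j$ is $X$. By the vanishing of $H^1$, the vector $v$ lifts to a compatible system of $P$-invariant vectors in the $\mathsf C(X_j)$. Passing to the limit in \eqref{cancel} we get a series
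\[
r(t)\in\mathsf C_0(X)[[t]],\qquad r(t)b_t=0,\qquad r(0)=(\delta b)v_0-Q'(\bar v)\delta .
\]
By Section \ref{bimodules}, the right action of $\Z(\lo)$ on $\mathsf C_0(X)$ factors through a finite dimensional quotient $\bar\Z$. The leading coefficient of $b_t$ is the non-zero scalar $\prod_{\xi\in\Xi}(-2(\omega,\xi))$. So $\bar\Z[t]/(b_t)$ is finite dimensional, and $b_t$ divides a non-zero element of $\C[t]$ in $\bar\Z[t]$. Therefore $r(t)=0$.

Since $X\delta=0$ we conclude that $\delta(\mu)b(\mu)v_0=0$. By the assumption on $\mu$, each factor of $\delta(\mu)$ has positive real part, and each factor $-2(\mu+\rho,\xi)-(\xi,\xi)$ of $b(\mu)$ has negative real part. Thus $v_0=0$.
\end{proof}

\section{Singular localization}
We can now prove the main theorem.

\begin{thm}\label{main}
Let $A$ be any coefficient algebra. Then $\Gamma:\MOD(\D_A)\to\MOD(\U_A)$ is an equivalence of categories if and only if every $S_n$ is invertible over $A$ and $A\delta A=A$.
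\end{thm}
\begin{proof}
By Proposition \ref{exact} we may assume that $\Gamma$ is exact. We must then show:

$a)$ If $A\delta A=A$, then $\Gamma$ kills no non-zero module.

$b)$ If $A\delta A\ne A$, then $\Gamma$ kills a non-zero module.

For $a)$, let $M$ be the equivariant bimodule of a module without global sections. This module has no cohomology, so $M\delta=0$ by Proposition \ref{kills}. Hence $M=MA\delta A=0$.

For $b)$ we replace $A$ by $A/A\delta A$, which preserves exactness. So $A\ne0$ and $\delta=0$ in $A$. Let $\qo$ be an associated prime of $A$ as a left $\Z(\lo)$-module and let $k$ be an algebraic closure of its residue field. Then
\[
X:=\{a\in A;\ \qo a=0\}\otimes_{\Z(\lo)}k,
\]
formed with the left action of $\Z(\lo)$, is a non-zero equivariant right $A\otimes k$-module. It has a left central character over $k$. An object of $\Hc(A\otimes k)$, formed over $k$, is an object of $\Hc(A)$ with the same $P$-cohomology. So we may work over $k$. This field is abstractly isomorphic to $\C$, and $G$, $P$ and $\delta$ are defined over $\mathbb Q$. Hence we may assume $k=\C$.

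Replace $X$ by $\C_{n\omega}\otimes X$ with $n\gg0$. This shifts the left central character by $n\omega$ and does not change the right action. By exactness and Lemma \ref{dictionary}, Proposition \ref{top} now applies to $X$ and every $V$.

Let $K$ be the sum of all subobjects of $\Delta(X)$ contained in $\rb\Delta(X)$, and put $N:=\Delta(X)/K\ne0$. By exactness, any $P$-linear map $V^*\to N$ lifts to a $P$-linear map $v:V^*\to\Delta(X)$. By Proposition \ref{top} the image of $v$ lies in $\rb\Delta(X)$. The space $v(V^*)A$ is stable under $P$ and $A$, hence under left multiplication by $\p$. So $\U(\rb)v(V^*)A$ is a subobject contained in $\rb\Delta(X)$, and it lies in $K$. Thus $(V\otimes N)^P=0$ for all $V$, and Lemma \ref{dictionary} $ii)$ proves $b)$.
\end{proof}

Let $\mathbf U_A$ be the dg algebra $R\!\End(\D_A)^{op}$, whose cohomology is $H^*(\Po,\D_A)$. The object $\D_A$ is compact in the unbounded derived category. So $R\Gamma:D(\MOD(\D_A))\to D(\mathbf U_A)$ is an equivalence iff it kills no non-zero object, \cite{Ke}.

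\begin{thm}\label{derived}
If $A\delta A=A$, then $R\Gamma:D(\MOD(\D_A))\to D(\mathbf U_A)$ is an equivalence. The converse holds if $\Gamma$ is exact or if $A$ is a quotient of $\U(\lo)$.
\end{thm}
\begin{proof}
The first assertion follows from Proposition \ref{kills}, and the converse for exact $\Gamma$ is $b)$ above.

Let $A$ be a quotient of $\U(\lo)$ in which $\delta$ is not invertible. We construct a non-zero module without cohomology, and for this we may assume that $A$ is simple and $\delta=0$ in $A$. Recall that there is a unique maximal ideal with a given central character, and that it annihilates the simple module with dominant highest weight, \cite{Ja83}. So $A$ acts on a simple $\lo$-module $Y$ whose highest weight $\lambda$ is $\lo$-dominant, and $\delta(\lambda)=0$.

For $n\gg0$ the weight $\mu:=\lambda+n\omega$ is dominant and $\delta(\mu)\ne0$. Let $I\subset\U$ be the maximal ideal with central character $\mu$, and put
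\[
N:=\Delta(\C_{n\omega}\otimes A)/I\Delta(\C_{n\omega}\otimes A).
\]
Then $N\ne0$, because $N\otimes_AY$ maps onto the simple $\g$-module with highest weight $\mu$.

We use \eqref{trace} for $\g$ and a module $V$. The polynomial $\pi$ for $\g$ vanishes to higher order at the points of $W\bullet\lambda$ than at $\mu$. Choose $z\in\Z$ with $z(\lambda)=1$ which vanishes to high order at all $\mu+\kappa\notin W\bullet\lambda$, where $\kappa$ is a weight of $V$. Every term on the right of \eqref{trace} then vanishes at $\mu$ to higher order than $\pi$. So $(\tr_Vz\psi)(\mu)=0$ for all invariant $\psi$.

Let $\tau_\mu:\U\to\C$ be the $G$-invariant projection to $\Z$ followed by evaluation at $\mu$. By invariance, $\tau_\mu(\tr_Vz\psi)=0$ for all $\psi\in\End V\otimes\U$. So the matrix entries of $z\in\End V\otimes\U$ lie in $\{u;\ \tau_\mu(u\U)=0\}$. As $\tau_\mu$ is a trace, this is a proper two-sided ideal with central character $\mu$, so it is contained in $I$. Thus $z$ kills $V\otimes N$.

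By \cite{CO}, $\Z$ acts on $\ro$-cohomology through $\Z\subset\Z(\lo)$. On $L$-invariants the left and right actions of $\Z(\lo)$ agree. So $z$ acts on $H^*(P,V\otimes N)$ by $z(\lambda)=1$. These groups therefore vanish for all $V$, and Lemma \ref{dictionary} $ii)$ applies.
\end{proof}

\section{Central characters}\label{characters}
We express the invertibility of the $S_n$ in terms of roots. The Verma modules form a basis of the Grothendieck group of category $\mathrm O$ for $\lo$. Define an additive map $\Jo$ from this group to the group ring of $\h^*$ by
\[
\Jo(M_\nu):=\sum_{\alpha\in\Phi_\ro,\ \langle\nu+\rho,\alpha^\vee\rangle\in\mathbb Z_{<0}}e^{s_\alpha\bullet\nu}.
\]

\begin{proposition}\label{jantzen}
Assume that $\phi$ is surjective or that $\dim\phi(\Z(\lo))<\infty$. Then all $S_n$ are invertible over $A$ iff $\Jo(Y)=0$ for every simple highest weight $\lo$-module $Y$ killed by $\ker\phi$.
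\end{proposition}
\begin{proof}
For $Y$ in category $\mathrm O$, the matrices $S_n$ act on column vectors and define an $\lo$-linear endomorphism $S_Y$ of $\U(\ro)\otimes Y$. We claim that it is bijective iff $\Jo(Y)=0$.

The module $\U\otimes_{\U(\bar\p)}(M_\nu\otimes\C_\omega)$ is a Verma module for the positive system obtained by reversing $\Phi_\ro$, whose half sum is $\rho-\omega$. Its Shapovalov form is the composite of $S_{M_\nu}$ with the Shapovalov form of $M_\nu$. Let $K(\eta)$ be the dimension of the $\eta$-weight space of $\U(\ro\oplus\bar{\mathfrak n})$. Divide the determinant formula of \cite{Sh} for $\g$ by those for $\lo$. We find that the determinant of $S_{M_\nu}$ in weight $\nu+\eta$ is a non-zero constant times
\[
\prod_{\alpha\in\Phi_\ro}\prod_{m\ge1}\bigl(\langle\nu+\rho,\alpha^\vee\rangle+m\bigr)^{K(\eta-m\alpha)} .
\]
For general $Y$ let $D_\kappa(t)$ be the determinant of $S_{Y\otimes\C_{t\omega}}$ in weight $\kappa+t\omega$. This polynomial is multiplicative in short exact sequences. It is non-zero for Verma modules, hence for all $Y$. The identity
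\[
\sum_\kappa\operatorname{ord}_{t=0}D_\kappa\cdot e^\kappa=\Jo(Y)\sum_\eta K(\eta)e^\eta
\]
holds for Verma modules by the formula above, hence for all $Y$. The last factor is invertible, and the claim follows.

By Lemma \ref{onto} $ii)$ we may replace $A$ by $\phi(\U(\lo))$. If the $S_n$ are invertible, then the $S_Y$ are bijective. Conversely, suppose that $S_n$ is not invertible. By Lemma \ref{onto} $i)$ the cokernel of $s_n$ has a simple quotient. So $S_n$ is not invertible modulo some primitive ideal $I\supset\ker\phi$. It is algebraic modulo $I$, so $S_nB=0$ for some non-zero matrix $B$ over $\U(\lo)/I$. By Duflo's theorem, \cite{Du}, $I$ is the annihilator of a simple highest weight module $Y$. Then $S_Y$ is not injective.
\end{proof}

\begin{cor}\label{central}
Assume that $\Z(\lo)$ is central in $A$. Then $\Gamma$ is an equivalence iff $\delta_m$ is invertible in $A$ for all $m\ge0$. In particular, if $A\ne0$ has central character $\lambda$, then $\Gamma$ is an equivalence iff
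\[
\langle\lambda+\rho,\alpha^\vee\rangle\notin\mathbb Z_{\le0}\quad\text{for all }\alpha\in\Phi_\ro .
\]
\end{cor}
\begin{proof}
By Theorem \ref{main} we may assume that $\delta$ is invertible. We must show that all $S_n$ are invertible iff all $\delta_m$ are. If one of these is not invertible, then its cokernel has a simple quotient. This quotient is a vector space over a residue field of $\Z(\lo)$. So invertibility can be tested on the algebras $A\otimes_{\Z(\lo)}k$, where $k\cong\C$ is the algebraic closure of a residue field. We may thus assume that $A\neq0$ has a central character $\lambda$, with $\delta(\lambda)\neq0$.

There is at least one $Y$ as in Proposition \ref{jantzen}. The class of each is a non-zero combination of the $M_\nu$, $\nu\in W_P\bullet\lambda$. The sums $\Jo(M_\nu)$ are all empty if $\delta_m(\lambda)\ne0$ for all $m\ge1$, and all non-empty otherwise. It remains to see that they have no terms in common.

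Let $s_\alpha\bullet\nu=s_\beta w\bullet\nu$ with $\alpha,\beta\in\Phi_\ro$ and $w\in W_P$. The stabilizer of $\nu$ is generated by reflections, so it lies in $W_P$ because $\delta(\nu)\ne0$. Hence $s_\alpha s_\beta\in W_P$, and so $s_\alpha\omega=s_\beta\omega$. This forces $\alpha=\beta$ and $w\bullet\nu=\nu$.
\end{proof}

\begin{rem}
For non-integral weights it is not enough to test simple roots. For $\mathfrak{sl}_3$ and a Borel subgroup, localization fails when $\lambda+\rho$ takes the values $\frac12$ and $-\frac12$ on the simple coroots.
\end{rem}

\section{Translation functors}\label{translation}
We apply Theorem \ref{main} to algebras in which $\Z(\lo)$ is not central.

Let $A_0\ne0$ be a coefficient algebra with central character $\lambda$, for instance the one that gives $\D^\lambda_\Po$. Let $\nu-\lambda$ be integral and let $W'$ and $W''$ be the stabilizers of $\lambda$ and $\nu$ for the $\bullet$-action of $W_P$. Assume that both weights are $\lo$-dominant and that $W''\subset W'$. Let $F$ be the irreducible $L$-module with extremal weight $\nu-\lambda$. Its weights $\kappa$ with $\lambda+\kappa\in W_P\bullet\nu$ are the $w(\nu-\lambda)$, $w\in W'/W''$, each with multiplicity one, \cite[Chapter 2]{Ja79}.

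With the diagonal moment map, $\End F\otimes A_0$ is a coefficient algebra. The image of $\Z(\lo)$ in it is finite dimensional and supported at the weights $\lambda+\kappa$. Let $\mathbf e$ be the idempotent that belongs to $\nu$, and put $A:=\mathbf e(\End F\otimes A_0)\mathbf e$. In equivariant terms, the geometric translation functor of \cite[\S6]{BK} is
\[
\mathbb T^\nu_\lambda:\MOD(\D_{A_0})\to\MOD(\D_A),\qquad M\mapsto(M\otimes F^*)\mathbf e .
\]

\begin{thm}\label{euler}
Let $\nu$ be dominant. Then $\Gamma\circ\mathbb T^\nu_\lambda:\MOD(\D_{A_0})\to\MOD(\U_A)$ is an equivalence iff
\[
\varepsilon:=\prod_{\alpha\in\Phi_\ro,\ \langle\nu+\rho,\alpha^\vee\rangle=0}\alpha^\vee
\]
is non-zero in the coinvariant algebra $S(\h)/(S(\h)^{W'}_+)$.
\end{thm}
\begin{proof}
Let $H:=S(\h)^{W''}/(S(\h)^{W'}_+)$, a subalgebra of the coinvariant algebra. Sending $z$ to the polynomial $x\mapsto z(\nu+x)$ identifies the completion of $\Z(\lo)$ at $\nu$ with the $W''$-invariant power series. It gives a surjection $\Z(\lo)\to H$, $z\mapsto[z]$. We claim:

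$a)$ If $[z]=0$, then $z\mathbf e=0$.

$b)$ If $[z]\ne0$, then $z\mathbf e$ generates $\End F\otimes A_0$ as a two-sided ideal.

For $a)$ we use the deformation argument of \cite{So}. Let $\widehat M$ be the Verma module for $\lo$ with highest weight $\lambda+x$, over the ring of power series in $x\in\h^*$. The summand of $F\otimes\widehat M$ that belongs to $\nu$ is free over this ring. Over the fraction field it is the direct sum of the Verma modules with highest weights $w\bullet(\nu+w^{-1}x)$, $w\in W'/W''$. So an element $f\in S(\h)^{W'}_+$ of the completed center acts on it by the scalar $f(x)$. Setting $x=0$ shows that $z\mathbf e$ kills $F\otimes M_\lambda$ when $[z]=0$. The annihilator of $M_\lambda$ is generated by its intersection with the center, so it maps to zero in $A_0$. This proves $a)$.

For $b)$, represent $\mathbf e$ by an element of $\Z(\lo)$ which is $1$ at $\nu$ and $0$ at all $\lambda+\kappa\notin W_P\bullet\nu$, to high order. By \eqref{trace}, $\tr_F(z\mathbf e)\in A_0$ is the scalar given by the value at $x=0$ of
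\[
\sum_{w\in W'/W''}\frac{z(\nu+w^{-1}x)\,\pi(\nu+w^{-1}x)}{\pi(\lambda+w^{-1}x)} .
\]
In the notation of \eqref{frob} we have $\pi(\nu+x)/\pi(\lambda+x)=u/\gamma$, where $u$ is an invertible $W''$-invariant power series. So $\tr_F(z\mathbf e)=\partial(u[z])$. The pairing on $H$ is perfect. Hence, if $[z]\ne0$, there is $z'$ such that $\tr_F(z'z\mathbf e)$ is a non-zero scalar. This proves $b)$.

By $b)$ with $z=1$, the algebras $A$ and $A_0$ are equivariantly Morita equivalent, and $\mathbb T^\nu_\lambda$ is an equivalence. Since $\nu$ is dominant, Proposition \ref{jantzen} shows that all $S_n$ are invertible over $A$. By $a)$ and $b)$ we have $A\delta A=A$ iff $[\delta]\ne0$. Finally $[\delta]$ is a unit times $\varepsilon$, and Theorem \ref{main} applies.
\end{proof}

For $\nu=\lambda$ the product $\varepsilon$ is $W'$-invariant. It is then non-zero in the coinvariant algebra only if it is empty, which is the hypothesis of \cite{BK}.

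\begin{example}
Let $G=SL_{a+b+c}$ and $L=S(GL_{a+b}\times GL_c)$, with $a,b,c\ge1$. Take $\lambda=-\rho$ and $\nu+\rho=(1^a,0^b,0^c)$. Then $H$ is the cohomology ring of the Grassmannian of $b$-planes in $\C^{a+b}$. Up to sign, $\varepsilon$ is the $c$-th power of the top Chern class of the tautological bundle. So localization holds for $\D_A$ iff $c\le a$. In all these cases $\delta$ is nilpotent in $A$, and $\nu$ has $bc$ singular roots in $\Phi_\ro$.
\end{example}

\begin{thebibliography}{BB93}
\bibitem[BK]{BK} E. Backelin, K. Kremnizer, Singular localization of $\g$-modules and applications to representation theory, J. Eur. Math. Soc. 17 (2015), 2763--2787.
\bibitem[BB81]{BB81} A. Beilinson, J. Bernstein, Localisation de $\g$-modules, C. R. Acad. Sci. Paris 292 (1981), 15--18.
\bibitem[BB93]{BB93} A. Beilinson, J. Bernstein, A proof of Jantzen conjectures, Adv. Soviet Math. 16 (1993), 1--50.
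\bibitem[BN]{BN} D. Ben-Zvi, D. Nadler, Beilinson--Bernstein localization over the Harish-Chandra center, arXiv:1209.0188.
\bibitem[Be]{Be} J. Bernstein, Trace in categories, in Progr. Math. 92, Birkh\"auser, 1990.
\bibitem[BMR]{BMR} R. Bezrukavnikov, I. Mirkovi\'c, D. Rumynin, Singular localization and intertwining functors for reductive Lie algebras in prime characteristic, Nagoya Math. J. 184 (2006), 1--55.
\bibitem[CO]{CO} W. Casselman, M. S. Osborne, The $\mathfrak n$-cohomology of representations with an infinitesimal character, Compositio Math. 31 (1975), 219--227.
\bibitem[CS]{CS} C. Conley, M. Sepanski, Relative extremal projectors, Adv. Math. 174 (2003), 155--166.
\bibitem[De]{De} M. Demazure, Invariants sym\'etriques entiers des groupes de Weyl et torsion, Invent. Math. 21 (1973), 287--301.
\bibitem[Du]{Du} M. Duflo, Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple, Ann. of Math. 105 (1977), 107--120.
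\bibitem[Ha]{Ha} J. T. Hartwig, ABRR summation formulas for relative extremal projectors, arXiv:2608.30245.
\bibitem[Ja77]{Ja77} J. C. Jantzen, Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren, Math. Ann. 226 (1977), 53--65.
\bibitem[Ja79]{Ja79} J. C. Jantzen, Moduln mit einem h\"ochsten Gewicht, Lecture Notes in Math. 750, Springer, 1979.
\bibitem[Ja83]{Ja83} J. C. Jantzen, Einh\"ullende Algebren halbeinfacher Lie-Algebren, Springer, 1983.
\bibitem[KS]{KS} A. Kalmykov, P. Safronov, A categorical approach to dynamical quantum groups, arXiv:2008.09081.
\bibitem[Ka]{Ka} M. Kashiwara, The universal Verma module and the $b$-function, Adv. Stud. Pure Math. 6 (1985), 67--81.
\bibitem[Ke]{Ke} B. Keller, Deriving DG categories, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 63--102.
\bibitem[Kh]{Kh} S. Khoroshkin, Extremal projector and dynamical twist, Theoret. and Math. Phys. 139 (2004), 582--597.
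\bibitem[Ki]{Ki} S. N. Kitchen, Cohomology of standard modules on partial flag varieties, arXiv:1101.3024.
\bibitem[KV]{KV} A. Knapp, D. Vogan, Cohomological Induction and Unitary Representations, Princeton Univ. Press, 1995.
\bibitem[Ko]{Ko} B. Kostant, Lie group representations on polynomial rings, Amer. J. Math. 85 (1963), 327--404.
\bibitem[LMM]{LMM} I. Losev, L. Mason-Brown, D. Matvieievskyi, Unipotent ideals and Harish-Chandra bimodules, arXiv:2108.03453.
\bibitem[Sh]{Sh} N. Shapovalov, On a bilinear form on the universal enveloping algebra of a complex semisimple Lie algebra, Funct. Anal. Appl. 6 (1972), 307--312.
\bibitem[So]{So} W. Soergel, Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe, J. Amer. Math. Soc. 3 (1990), 421--445.
\bibitem[Vo]{Vo} D. Vogan, Dixmier algebras, sheets, and representation theory, in Progr. Math. 92, Birkh\"auser, 1990.
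\end{thebibliography}

\end{document}
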